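# A short proof of the existence and trace theorem for the Finsler heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi, Ishige and Sato found the optimal growth condition on measure data for the Finsler heat equation. We prove both halves of their theorem by differentiating a Gaussian-weighted $L^{p(t)}$ norm. Raising $p$ from $1$ to $2$ gives existence up to the optimal time. Lowering $p$ from $1$ to $-1$ gives the growth of the initial trace. Neither estimate uses iteration, covering arguments, Harnack's inequality or heat kernel bounds. The original statement needs three corrections, which we justify by counterexamples.

## 1. The theorem

Let $H\in C^1(\mathbb R^N\setminus\{0\})$ be a norm with strictly convex unit ball, $H_0$ its dual norm, and $A=\nabla(H^2/2)$. The Finsler heat equation is
$$\partial_tu=\operatorname{div}A(\nabla u).\tag{1}$$
The map $A$ is continuous and strictly monotone, and $H_0\in C^1(\mathbb R^N\setminus\{0\})$. We use freely the elementary relations
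$$A(s\xi)=sA(\xi)\ \ (s\in\mathbb R),\qquad A(\xi)\cdot\xi=H(\xi)^2,\qquad |A(\xi)\cdot\eta|\le H(\xi)H(\eta),$$
$$H(\nabla H_0(x))=1,\qquad A(\nabla H_0(x))=x/H_0(x)\qquad(x\neq0).$$

As in [1], a *solution* on $(0,T)$ is a distributional solution of (1) in $C((0,T);L^1_{\rm loc})$ that belongs to $L^1(0,T';W^{1,1}(B_R))$ for all $T'<T$ and $R>0$. It has *initial datum* $\mu$ if
$$\int u(t)\varphi(t)\,dx+\int_0^t\!\!\int\big(A(\nabla u)\cdot\nabla\varphi-u\,\partial_t\varphi\big)\,dx\,ds=\int\varphi(0)\,d\mu\tag{2}$$
for all $t\in(0,T)$ and $\varphi\in C_c^\infty(\mathbb R^N\times[0,T))$. It is an *energy solution* if $\nabla u\in L^2_{\rm loc}(\mathbb R^N\times(0,T))$. Put
$$S_\lambda=\frac1{4\lambda},\qquad g_\lambda(x,t)=\frac{H_0(x)^2}{4(S_\lambda-t)},\qquad M_\Lambda(\mu)=\sup_x\int_{H_0(y-x)<1/\sqrt\Lambda}e^{-\Lambda H_0(y)^2}d|\mu|(y).$$

**Theorem** ([1, Theorem 1.2], corrected).

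**(i)** *Let $u\ge0$ be an energy solution on $(0,T)$. There is a unique Radon measure $\mu\ge0$ such that $\int u(t)\phi\,dx\to\int\phi\,d\mu$ as $t\to0$ for all $\phi\in C_c(\mathbb R^N)$. Moreover, $M_\Lambda(\mu)<\infty$ for some $\Lambda>0$.*

**(ii)** *Let $\mu$ be a signed Radon measure with $M:=M_\Lambda(\mu)<\infty$. There is an energy solution $u$ on $(0,S_\Lambda)$ with initial datum $\mu$, nonnegative if $\mu\geq0$, with the following properties.*

*(a) For some $\alpha\in(0,1)$, $u\in C^{\alpha,\alpha/2}_{\rm loc}(\mathbb R^N\times(0,S_\Lambda))$. The same holds for $\nabla u$ if $A$ is uniformly elliptic, that is,*
$$|A(\xi)-A(\eta)|\le C|\xi-\eta|,\qquad (A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c|\xi-\eta|^2.\tag{E}$$

*(b) For every $\lambda>\Lambda$ there is a constant $C$, independent of $\mu$, such that*
$$\sup_{0<t<S_\lambda}\int e^{-g_\lambda(x,t)}|u(x,t)|\,dx\le CM.$$

The time $S_\Lambda$ is optimal, as observed in [1, Theorems 1.1 and 1.3]. Indeed, for $v=f(r)$ with $r=H_0(x)$ we have $A(\nabla v)=f'(r)x/r$, whose divergence is $f''+(N-1)f'/r$. So radial solutions of the heat equation solve (1) once $|x|$ is replaced by $H_0(x)$. In particular $(1-4\Lambda t)^{-N/2}e^{g_\Lambda}$ is a solution, and it blows up everywhere at time $S_\Lambda$.

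### The corrections

The statement differs from the one in the arXiv version of [1] in three places. In each, the printed assertion is false.

1. In [1] the solution in (ii) is called nonnegative even for signed $\mu$. This is a slip, since $u\geq0$ and (2) force $\mu\ge0$.
2. In [1] Hölder continuity of $\nabla u$ is asserted without (E). The regularity theory invoked there requires (E), and Example A shows that the assertion fails for general $H$. Condition (E) holds whenever $H^2$ is $C^2$ with positive definite Hessian away from $0$. We do not classify the degenerate norms for which $\nabla u$ is still Hölder continuous.
3. In [1] part (i) is stated without requiring $\nabla u\in L^2_{\rm loc}$ at positive times. Example B shows that it then fails, even under (E).

Everything else is proved under exactly the hypotheses of [1].

### Previous work and what is new

For linear equations the theorem goes back to Widder [20] and Aronson [3]. Aronson's proof rests on the parabolic Harnack inequality.

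For (1), the proof of (ii) in [1] uses three lemmas and three propositions. They involve an iteration over nested cylinders, the Besicovitch covering theorem, truncated powers, a continuity argument and a separate weighted $L^2$ estimate. The passage to the limit then uses Hölder estimates for gradients. Part (i) is referred to the argument of Ishige and Kinnunen [11]. The later framework [2] avoids gradient regularity in the limit, but takes the a priori bounds as hypotheses. I know of no simpler published proof.

Here **Proposition 2 replaces all six a priori estimates of [1], and Proposition 3 replaces the appeal to [11].** Both follow from one differentiation formula, Lemma 1.

Differentiating an $L^{p(t)}$ norm is Gross's method [10], and exponential weights were added by Davies [9]. Exponents below $1$ appear in the reverse hypercontractivity of Borell [5] and Bakry [4]. The case $p=0$ is Nash's Gaussian average of $\log u$ [17]. For the Finsler heat flow, Ohta and Sturm [18] proved weighted $L^2$ estimates, and Kristály [14] proved sharp unweighted $L^p$–$L^q$ bounds for $2\le p\le q$. What is new is the choice of exponents and weights in Propositions 2 and 3, the resulting proof, and the counterexamples.

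### Tools

Both propositions use the Euclidean logarithmic Sobolev inequality [10], [16, Theorem 8.14]. For $h\in H^1(\mathbb R^N)$ with $\int h^2=1$, and every $\varepsilon>0$,
$$\int h^2\log h^2\le\varepsilon\int|\nabla h|^2-N-\frac N2\log(\pi\varepsilon).\tag{LS}$$
The construction in (ii) also uses the existence of gradient flows of convex functionals [6] and the Aubin–Lions lemma [19]. The De Giorgi–Nash theorem is used only for (a), after the solution has been constructed.

Sections 2–4 contain the whole proof. Section 5 only justifies the corrections.

## 2. The derivative of a weighted norm

Let $I$ be a compact interval, and let $u\in L^2(I;H^1_{\rm loc})$ solve (1), with values in a closed interval $J$. Since $\partial_tu\in L^2(I;H^{-1}_{\rm loc})$, we have $u\in C(I;L^2_{\rm loc})$, and mollification in $x$ gives the usual chain rule
$$\frac d{dt}\int F(u,t)\,\zeta=\int(F_t\zeta+F\zeta_t)-\int A(\nabla u)\cdot\nabla(F_u\zeta).\tag{3}$$
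Here $F,F_t,F_u,F_{uu}$ are bounded and continuous on $J\times I$, and $\zeta\in C^1$ has compact support in $x$.

Let $w=\chi(u)$, where $\chi>0$ is smooth and $\chi,1/\chi,\chi',\chi''$ are bounded on $J$. Let $p\in C^1(I)$ have no zeros. Let $g=\beta(t)\|x\|^2+\nu(t)$, where $\beta,\nu\in C^1(I)$, $\beta>0$, and $\|\cdot\|$ is $H_0$ or the Euclidean norm. Set
$$Z=\int w^pe^{-g},\qquad \Phi=\frac{\log Z}p,\qquad h=\Big(\frac{w^pe^{-g}}Z\Big)^{1/2},\qquad\langle f\rangle=\int fh^2,\qquad X=\nabla\log w.$$

**Lemma 1.** *If $\chi$ is convex, then $\Phi$ is absolutely continuous, and for a.e. $t$ we have $h\in H^1(\mathbb R^N)$ and*
$$\Phi'\le\frac{p'}{p^2}\langle\log h^2+g\rangle-\frac{\langle\partial_tg\rangle}p+\big\langle(1-p)H(X)^2+A(X)\cdot\nabla g\big\rangle.\tag{4}$$
*If $\chi$ is concave, the same holds with the inequality reversed.*

*Proof.* Let $v=w$ in the convex case and $v=\sup_J\chi-w$ in the concave case. Then $v$ is a bounded nonnegative convex function of $u$. For a cutoff $\eta(x)$, (3) gives
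$$\frac d{dt}\int v^2\eta^2+\int H(\nabla v)^2\eta^2\le4\int v^2H(\nabla\eta)^2.$$
Translating $\eta$, we get $\sup_x\int_I\int_{B_1(x)}|\nabla w|^2<\infty$. Hence $h\in H^1$ for a.e. $t$, and the terms on the right of (4) are integrable over $I$.

Now use (3) with $F=\chi(u)^p$ and $\zeta=e^{-g}\eta(x/R)$, where $\eta$ is radially nonincreasing and equals $1$ near $0$. Let $R\to\infty$. Since $\chi'(u)A(\nabla u)=wA(X)$, we obtain
$$\frac{Z'}Z=\Big\langle p'\log w-\partial_tg+p(1-p)H(X)^2+pA(X)\cdot\nabla g-p\,\frac{\chi''(u)}wH(\nabla u)^2\Big\rangle.$$
In the time-integrated identity the last term converges by monotone convergence, and the others by dominated convergence.

Finally, $\Phi'=Z'/(pZ)-p'p^{-2}\log Z$ and $p\log w-\log Z=\log h^2+g$. Dropping the term with $\chi''$ gives the claim. ∎

## 3. Raising the exponent: existence

Given $0<T<S$, take $\kappa>1$ and $\tau\in(0,T)$ such that $\sigma:=S-\kappa^2(T+2\tau)>0$. Define
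$$p(t)=1+\min\{\sqrt{t/\tau},1\},\qquad k=\frac{\kappa^2p^2}{4(p-1)},\qquad K(t)=S-\int_0^tk,\qquad\psi=\frac{H_0(x)^2}{4K(t)}.$$
The square root makes $1/(p-1)$ integrable, which lets us start from $p=1$. Indeed $\int_0^tk\le\kappa^2(t+2\tau)$, so
$$T-t+\sigma\le K(t)\le S\qquad(0\le t\le T).\tag{5}$$

**Proposition 2.** *Every bounded solution $u\in L^2(0,T;H^1_{\rm loc})$ of (1) satisfies*
$$\sup_{0\le t\le T}\|e^{-\psi}u\|_{p(t)}^2+\int_0^T(p-1)\,\|e^{-\psi}H(\nabla u)\|_{p(t)}^2\,dt\le C\,\|e^{-H_0^2/(4S)}u(0)\|_1^2,\tag{6}$$
*where $C$ depends only on $N,H,\kappa,\tau$.*

*Proof.* Apply Lemma 1 on compact subintervals of $(0,\tau)$ and $(\tau,T)$, with $w=\sqrt{u^2+\delta^2}$ and $g=p\psi$. Then $e^\Phi=\|e^{-\psi}w\|_p$. Put $a=H(X)$ and $b=H(\nabla\psi)=H_0/(2K)$. Since $\partial_t\psi=kb^2$, (4) gives
$$\Phi'\le\frac{p'}{p^2}\int h^2\log h^2-\big\langle(p-1)a^2-pab+kb^2\big\rangle.$$
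By the choice of $k$, we have $pab\le\kappa^{-1}\big((p-1)a^2+kb^2\big)$ and $k\ge1\geq p-1$. So the last bracket is at least $2c(p-1)\langle a^2+b^2\rangle$, where $2c=1-1/\kappa$.

For $t>\tau$ the entropy term vanishes. For $t<\tau$ we have $p'=(p-1)/(2t)$. Also $\nabla h=\frac p2h(X-\nabla\psi)$, so $\int|\nabla h|^2\le C_1\langle a^2+b^2\rangle$. Using (LS) with $\varepsilon=2ct/C_1$, we find in both cases
$$\Phi'+c(p-1)\langle a^2\rangle\le\omega(t):=\frac N2\,p'(t)\,\Big|\log\frac{2\pi ct}{C_1}\Big|,\qquad\omega\in L^1(0,T).$$

Multiply by $e^{2\Phi}$. As $p\le2$, Jensen's inequality gives $e^{2\Phi}\langle a^2\rangle\ge e^{2\Phi}\langle a^p\rangle^{2/p}=\|e^{-\psi}H(\nabla w)\|_p^2$. Thus
$$\frac12\frac d{dt}\|e^{-\psi}w\|_p^2+c(p-1)\|e^{-\psi}H(\nabla w)\|_p^2\le\omega\,\|e^{-\psi}w\|_p^2.$$
Since $\Phi$ is continuous on $[0,T]$, Gronwall's lemma gives (6) for $w$. As $\delta\to0$, we have $w\downarrow|u|$ and $H(\nabla w)\uparrow H(\nabla u)$ a.e., and (6) follows. ∎

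### Proof of (ii)

**Approximation.** Let $\phi_n\in C_c^\infty$ be the mollification of $\mathbf 1_{B_n}\mu$ at scale $1/n$. Given $S<S_\Lambda$, pick $\Lambda'$ with $\Lambda<\Lambda'<1/(4S)$. For $|z|\le1$ we have $e^{-H_0(y+z)^2/(4S)}\le Ce^{-\Lambda'H_0(y)^2}$. Hence
$$\|e^{-H_0^2/(4S)}\phi_n\|_1\le C\int e^{-\Lambda'H_0^2}\,d|\mu|\le CM.$$
The last step follows by summing over a grid of small cubes.

Let $u_n$ be the $L^2(\mathbb R^N)$ gradient flow of the convex lower semicontinuous functional $\frac12\int H(\nabla u)^2$, starting at $\phi_n$ [6, Theorem 3.6]. It solves (1) and lies in $L^2(0,T;H^1(\mathbb R^N))$ for all $T$. Testing with $(u_n-\max\phi_n)_+$ and $(\min\phi_n-u_n)_+$ gives $\min\phi_n\le u_n\le\max\phi_n$. So $u_n$ is bounded, and $u_n\ge0$ if $\mu\ge0$.

For any $T<S_\Lambda$ and all small $\tau$, the left side of (6) for $u_n$ is therefore at most $CM^2$. This has three consequences, uniformly in $n$.

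- Since $p=2$ after time $\tau$, the sequence $u_n$ is bounded in $L^2(\tau,T;H^1(B_R))$ for every $R$.
- For fixed $\tau$ and $t\le T$, Hölder's inequality gives
$$\int_0^t\!\!\int_{B_R}(|u_n|+|\nabla u_n|)\le C_RM\Big[t+\Big(\int_0^t\frac{ds}{p-1}\Big)^{1/2}\Big]\le C_R'M\,t^{1/4}.\tag{7}$$
- For $T=S_\lambda$, (5) gives $g_\lambda-\psi\ge c'H_0^2$ with $c'=\sigma/(4T(T+\sigma))$. Hence
$$\|e^{-g_\lambda}u_n(t)\|_1\le\|e^{-c'H_0^2}\|_{p/(p-1)}\,\|e^{-\psi}u_n(t)\|_p\le CM\qquad(0<t<S_\lambda).\tag{8}$$

**The limit.** Let $\mathcal Q=\mathbb R^N\times(0,S_\Lambda)$. Locally in $\mathcal Q$, $u_n$ is bounded in $L^2_tH^1_x$, so $\partial_tu_n$ is bounded in $L^2_tH^{-1}_x$. By the Aubin–Lions lemma, a subsequence converges in $L^2_{\rm loc}(\mathcal Q)$ to some $u$.

Write $A_n=A(\nabla u_n)$, and let $0\le\zeta\in C_c^\infty(\mathcal Q)$. Testing the difference of two equations with $\zeta(u_n-u_m)$ gives
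$$\iint\zeta\,(A_n-A_m)\cdot\nabla(u_n-u_m)=\iint\Big[\tfrac12\zeta_t(u_n-u_m)^2-(u_n-u_m)(A_n-A_m)\cdot\nabla\zeta\Big]\to0.$$
By strict monotonicity, homogeneity and compactness of the unit sphere of $\mathbb R^{2N}$, for each $\varepsilon>0$ there is $C_\varepsilon$ with
$$|\xi-\eta|^2\le\varepsilon(|\xi|^2+|\eta|^2)+C_\varepsilon(A(\xi)-A(\eta))\cdot(\xi-\eta).$$
Hence $\nabla u_n\to\nabla u$ and $A_n\to A(\nabla u)$ in $L^2_{\rm loc}(\mathcal Q)$.

By (7), $u_n$, $\nabla u_n$ and $A_n$ also converge in $L^1(B_R\times(0,T))$. So $u$ is an energy solution, continuous on $(0,S_\Lambda)$ with values in $L^2_{\rm loc}$. Passing to the limit in (2) and (8) gives (2) and (b) for a.e. $t$. Continuity and Fatou's lemma give them for every $t$.

**Regularity.** We use the De Giorgi–Nash theorem [15, Chapter III] in the following form. Suppose $v$ is locally in $L^2_tH^1_x$ and $\partial_tv=\operatorname{div}V$, where $V\cdot\nabla v\ge c|\nabla v|^2$ and $|V|\le C|\nabla v|$. Then for cylinders $Q'\Subset Q$,
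$$\|v\|_{C^{\alpha,\alpha/2}(Q')}\le C'\|v\|_{L^2(Q)},$$
where $\alpha$ depends only on $N,c,C$, and $C'$ also on the cylinders. This is the usual linear theorem, because $V=\mathbf a\nabla v$ with
$$\mathbf a=\frac{V\otimes V}{V\cdot\nabla v}+\mathrm{Id}-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\qquad(\mathbf a=\mathrm{Id}\text{ where }\nabla v=0).\tag{9}$$
This matrix is symmetric, nonnegative and bounded, with determinant at least $\min\{c,1\}$, so it is uniformly elliptic.

Taking $v=u$ gives the first claim of (a). Under (E), the theorem also applies to the spatial difference quotients of $u$. These are bounded in $L^2_{\rm loc}(\mathcal Q)$, which gives the second claim. ∎

## 4. Lowering the exponent: the initial trace

**Proposition 3.** *There are $C,D>0$, depending only on $N$ and $H$, such that every nonnegative solution $u\in L^2(t_0,t_1;H^1_{\rm loc})$ of (1) satisfies*
$$\int(1+u(t_0))\,d\gamma\cdot\int\frac{d\gamma}{1+u(t_1)}\le C,\qquad d\gamma=\Big(\frac{\beta_0}\pi\Big)^{N/2}e^{-\beta_0|x|^2}dx,\quad\beta_0=\frac D{t_1-t_0}.\tag{10}$$

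No growth assumption is made on $u$.

*Proof.* Fix $c_0,c_1>0$ with $H(\xi)^2\ge2c_0|\xi|^2$ and $|A(\xi)|\le c_1|\xi|$. Put
$$L=1+\frac{c_1^2}{2c_0^2},\qquad D=\frac1{c_0}\int_{-1}^1(1-q)e^{L(1-q^2)}dq.$$
Define $p(t)$, $\beta(t)$ and $g$ by
$$t-t_0=\frac1{c_0\beta_0}\int_p^1(1-q)e^{L(1-q^2)}dq,\qquad\beta=\beta_0e^{L(p^2-1)},\qquad e^{-g}=\Big(\frac\beta\pi\Big)^{N/2}e^{-\beta|x|^2}.$$
On $[t_0,t_1]$ the exponent $p$ decreases from $1$ to $-1$, and $e^{-g}dx=d\gamma$ at both ends. Moreover,
$$|p'|=\frac{c_0\beta}{1-p},\qquad\frac{\beta'}\beta=-2Lp\,|p'|.$$

Apply the concave case of Lemma 1 to $w=1+u/(1+\delta u)$, on compact intervals where $0<|p|<1$. Write
$$m=\beta\langle|x|^2\rangle,\qquad \mathcal E=\frac{(1-p)^2}\beta\langle|X|^2\rangle.$$
We estimate the three terms on the right of (4).

*The weight term.* Since $\partial_tg=(\beta'/\beta)(\beta|x|^2-N/2)$,
$$-\frac{\langle\partial_tg\rangle}p=|p'|\,(2Lm-NL).\tag{11}$$

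*The diffusion term.* By Young's inequality,
$$\big\langle(1-p)H(X)^2+2\beta A(X)\cdot x\big\rangle\ge\Big\langle c_0(1-p)|X|^2-\frac{c_1^2\beta^2|x|^2}{c_0(1-p)}\Big\rangle=|p'|\,\big(\mathcal E-(2L-2)m\big).\tag{12}$$

*The entropy term.* Square the identity $\nabla h+\beta xh=\frac p2Xh$ and integrate by parts. This gives
$$\int|\nabla h|^2=\frac{p^2}4\langle|X|^2\rangle+\beta(N-m).$$
For $0<\theta\le1$, (LS) with $\varepsilon=\theta/\beta$ therefore yields
$$\langle\log h^2+g\rangle\le\frac{\theta p^2}{4\beta}\langle|X|^2\rangle+(1-\theta)m-\frac N2\log\theta.$$
Take $\theta=(1-p^2)^2$, so that $\theta\le4(1-p)^2$ and $1-\theta\le2p^2$. Since $p'<0$,
$$\frac{p'}{p^2}\langle\log h^2+g\rangle\ge-|p'|\Big(\mathcal E+2m+\frac N{p^2}\log\frac1{1-p^2}\Big).\tag{13}$$

When we add (11)–(13), both $\mathcal E$ and $m$ cancel:
$$\Phi'\ge-N|p'|\Big(L+\frac1{p^2}\log\frac1{1-p^2}\Big).$$
The bracket is integrable over $-1<p<1$. Also $\Phi$ extends continuously to all of $[t_0,t_1]$. Indeed, $\log w$ is bounded and $e^{-g}dx$ is a probability measure, so $\Phi=\int e^{-g}\log w+O(|p|)$ near $p=0$. Hence
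$$\log\int w(t_0)\,d\gamma+\log\int\frac{d\gamma}{w(t_1)}=\Phi(t_0)-\Phi(t_1)\le C.$$
Letting $\delta\to0$ gives (10). ∎

### Proof of (i)

For $\phi\in C_c^\infty$, the derivative $\frac d{dt}\int u\phi=-\int A(\nabla u)\cdot\nabla\phi$ is integrable near $t=0$, by the definition of a solution. So $u(t)$ converges as $t\to0$ to a nonnegative distribution, that is, to a Radon measure $\mu\ge0$. Since $u\ge0$, its local masses stay bounded, and the convergence extends to $\phi\in C_c$. The limit determines $\mu$ uniquely.

Apply (10) with $t_1=T/2$ and $0<t_0\le T/4$. Then $2D/T\le\beta_0\le4D/T$, so the second factor in (10) has a positive lower bound independent of $t_0$. Thus $\int u(t_0)e^{-4D|x|^2/T}dx$ stays bounded as $t_0\to0$, and
$$\int e^{-4D|x|^2/T}d\mu<\infty.$$
Since $H_0$ is equivalent to the Euclidean norm, $M_\Lambda(\mu)<\infty$ for large $\Lambda$. ∎

This completes the proof of the Theorem.

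## 5. Why the corrections are needed

### Example A: the gradient need not be Hölder continuous

Let $N=2$ and $H_0(x)=\sum_{j\ge1}2^{-j}\|x\|_{\ell^{1+1/j}}$. This norm is strictly convex and $C^1$ away from $0$, so its dual $H$ is admissible. We have
$$\partial_1H_0(0,1)=0,\qquad\partial_1H_0(s,1)\ge2^{-j}(s/2)^{1/j}\quad(0<s<1,\ j\ge1).$$
So the solution $G=(1+t)^{-1}e^{-H_0^2/(4(1+t))}$ has a gradient that is not Hölder continuous of any order.

Let $u$ be any solution with datum $\mu=G(\cdot,0)\,dx$ that satisfies (b), with $u$ and $\nabla u$ continuous for $t>0$. We show that $u=G$ for small $t$. It follows that no solution has all the properties asserted in [1].

By (9), $u$ solves a linear uniformly parabolic equation. Extend its coefficients by $\mathrm{Id}$ for $t\le0$. By Aronson [3], the fundamental solution $\Gamma(x,t;y,s)$ is continuous for $s<t$, has integral $1$ in $y$, and satisfies
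$$0\le\Gamma\le C(t-s)^{-1}e^{-|x-y|^2/(C(t-s))}.$$
Fix a small $t_*>0$. The local $L^1$–$L^\infty$ estimate and (b) give $|u|\le C_se^{C|x|^2}$ for $s\le t\le t_*$, with $C$ independent of $s>0$. After shrinking $t_*$ independently of $s$, Aronson's uniqueness and representation theorems give
$$u(x,t)=\int\Gamma(x,t;y,s)\,u(y,s)\,dy\qquad(0<s<t\le t_*).$$

Let $s\to0$. By (2) and (b), $u(s)\to\mu$ against $C_c$ functions, and (b) controls the tails when $t_*$ is small. Hence $u(x,t)=\int\Gamma(x,t;y,0)G(y,0)\,dy$.

It follows that $u-G\to0$ uniformly as $t\to0$ and as $|x|\to\infty$. We may therefore test the difference of the two equations with $(\pm(u-G)-\varepsilon)_+$. Monotonicity of $A$ gives $|u-G|\le\varepsilon$ for every $\varepsilon>0$, as claimed.

### Example B: part (i) fails for $W^{1,1}$ solutions

Let $N=2$ and $H(\xi)^2=|\xi|^2+\|\xi\|_{\ell^4}^2$, which satisfies (E). We construct $u\in W^{1,1}_{\rm loc}(\mathbb R^2)$ with
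$$\operatorname{div}A(\nabla u)=0,\qquad u\ge e^{|x|^3}.$$
This is a stationary solution in the sense of [1], and its trace has $M_\Lambda=\infty$ for every $\Lambda$. The method is convex integration; see [7, 12] for related wild solutions.

For a $2\times2$ matrix $P$ with rows $\xi,\eta$, put $d(P)=|\eta-A(\xi)^\perp|$. If $U=(u,v)$ satisfies $d(\nabla U)=0$ a.e., then $\operatorname{div}A(\nabla u)=0$. The function $d$ is Lipschitz, and $d(sP)=|s|d(P)$. Its zero set spans all matrices, because $A(\xi)=2\xi$ on the axes and $A(\xi)=(1+2^{-1/2})\xi$ on the diagonals.

Let
$$f(P)=\inf_\varphi\int_{(0,1)^2}d(P+\nabla\varphi),$$
where $\varphi$ runs over continuous piecewise affine maps vanishing on the boundary. This is the quasiconvex envelope of $d$, so it is rank-one convex [8, Theorem 6.9]. It is also positively $1$-homogeneous.

By Kirchheim and Kristensen [13], for such a function and each matrix $W$ of rank one there is a linear function $\ell\le f$ with $\ell(W)=f(W)$. Here $\ell\le d$, so $\ell$ vanishes on the symmetric spanning set $\{d=0\}$. Thus $\ell=0$ and $f(W)=0$. By compactness and homogeneity, each rank-one $W$ then admits a map $\varphi_W$ as above with
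$$\int_{(0,1)^2}d(W+\nabla\varphi_W)\le\tfrac14|W|,\qquad|\nabla\varphi_W|\le C_0|W|,$$
where $C_0$ is independent of $W$.

*Claim.* For every matrix $P$, triangle $\Delta$ and $\varepsilon>0$, there is a continuous piecewise affine $\varphi$, vanishing on $\partial\Delta$, with
$$|\varphi|\le\varepsilon,\qquad\int_\Delta d(P+\nabla\varphi)\le\tfrac12d(P)|\Delta|,\qquad\int_\Delta|\nabla\varphi|\le(C_0+3)\,d(P)|\Delta|.$$

To prove this, assume $d(P)>0$. Write $P=Y+W$, where $d(Y)=0$, the first row of $W$ vanishes, and $|W|=d(P)$. A fine simple laminate makes the gradient equal to $Y$ on a fraction $1-\theta$ of $\Delta$, and to $Y+W/\theta$ on a fraction $\theta$. This holds up to a boundary layer of arbitrarily small measure, on which the gradient stays bounded. Fill almost all of the second set with finitely many small squares, and add rescaled copies of $\varphi_W/\theta$ on them.

Up to arbitrarily small errors, the mean of $|\nabla\varphi|$ is at most $(C_0+2)|W|$, and the mean of $d(P+\nabla\varphi)$ equals
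$$\int_{(0,1)^2}d(\theta Y+W+\nabla\varphi_W)\le\tfrac14|W|+C\theta|Y|.$$
Taking $\theta$ small proves the claim.

Now start from $U_0=(u_0,0)$, where $u_0\ge1+e^{|x|^3}$ is continuous and piecewise affine on a locally finite triangulation. Obtain $U_n$ by applying the claim with $\varepsilon=2^{-n}$ on each affine piece of $U_{n-1}$. On each initial triangle, both $\int d(\nabla U_n)$ and $\int|\nabla U_{n+1}-\nabla U_n|$ are $O(2^{-n})$. So $U_n$ converges uniformly and in $W^{1,1}_{\rm loc}$ to a map $U=(u,v)$ with $d(\nabla U)=0$ a.e. and $u\ge u_0-1\geq e^{|x|^3}$.
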